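\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\DHm}{\mathrm{DH}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
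\DeclareMathOperator{\Ric}{Ric}

\title{Irregular K\"ahler-Ricci solitons on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are compact K\"ahler-Ricci solitons which are irregular, meaning that the associated Killing field generates a torus of dimension at least two. They first occur in complex dimension three, and exactly five of the eighteen toric Fano threefolds carry one.

We also show that the dimension of this torus is unbounded: every positive integer occurs, on a Fano manifold which is not a product. Consequently, the valuation defining the optimal degeneration of a Fano manifold can have any rational rank.

The main tool is a necessary condition for quasi-regularity, derived from the Hermite--Lindemann theorem, which replaces the transcendental equations of the soliton vector field by algebraic ones.
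\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler-Ricci soliton on a Fano manifold $X$ is a K\"ahler form $\omega$ with $\Ric(\omega)=\omega+L_\xi\omega$ for a holomorphic vector field $\xi$. The first examples with $\xi\ne0$ are due to Koiso \cite{Koi90} and Cao \cite{Cao96}. Solitons are unique up to automorphisms \cite{TZ00,TZ02}, and they exist on all toric Fano manifolds \cite{WZ04}. The imaginary part of $\xi$ is a Killing field, and the closure of its flow is a compact torus. We call the dimension of this torus the {\it rank} of the soliton. As in Sasakian geometry, a soliton is {\it quasi-regular} if it has rank one and {\it irregular} if it has higher rank.

The possibility of higher rank has shaped the algebraic theory of the K\"ahler-Ricci flow. It is the reason why the optimal degeneration of a Fano manifold is described by an $\IR$-test configuration in \cite{CSW18,DS20,HL24}, and why its algebraic construction \cite{BLXZ23} needs finite generation for valuations of higher rational rank. This raises the question of whether irregular solitons on Fano manifolds exist, and which ranks occur. One expects irregularity to be typical, but to our knowledge it has not been proved in any example.

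The corresponding question for Sasaki-Einstein metrics was answered in \cite{GMSW04}. There the Reeb field is algebraic \cite{MSY08}, so its rank can be computed. The non-compact solitons of \cite{FIK03} also have algebraic vector fields, and the product of the two-dimensional one with $\IC$ is irregular because $\sqrt2$ is irrational. On a Fano manifold, by contrast, $\xi$ solves a system of exponential equations \cite{TZ02}. In examples it is found numerically, as in \cite{CS18,MW23}, and an approximation cannot show that the ratio of two coordinates is irrational.

Our first result gives examples in the lowest possible dimension.

\begin{thm}[Theorem \ref{thm:threefolds}]\label{thm:intro1}
The K\"ahler-Ricci soliton on a smooth toric Fano threefold $X$ is irregular if and only if $X$ is {\rm No.~3.26, 3.29, 3.30, 4.9} or {\rm 4.11} in the Mori--Mukai list. No Fano manifold of dimension at most two has an irregular soliton.
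\end{thm}

Our second result determines the possible ranks.

\begin{thm}[Theorem \ref{thm:rank}]\label{thm:intro2}
For every $k\ge1$ there is a Fano manifold which is not a product and which admits a K\"ahler-Ricci soliton of rank $k$.
\end{thm}

By \cite{HL24,BLXZ23}, the $\BH$-functional of a K-unstable Fano manifold has a unique minimizing valuation, and this valuation induces the optimal degeneration. If the manifold has a soliton with vector field $\xi$, the minimizer is the weight valuation $\wt_\xi$, whose rational rank is the rank of the soliton. This gives the following.

\begin{cor}
For every $k\ge1$ there is a Fano manifold whose $\BH$-minimizer has rational rank $k$. In particular, the $\BH$-minimizer of a Fano manifold need not be divisorial.
\end{cor}

Let us outline the proof of Theorem \ref{thm:intro1}. Suppose that $\xi=s\eta$ with $\eta$ integral. The equations for $\xi$ then become polynomial equations over $\IQ$ in $s$ and $z=e^{-s}$. These two numbers cannot both be algebraic, so the equations have a whole curve of complex solutions. If $z$ varies on this curve, we follow the curve to $z=0$. There only the contribution of one face of the moment polytope survives, and we check that it does not vanish. If $z$ is constant, we obtain an identity that can be excluded directly. This treats all rational directions $\eta$ at once.

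For Theorem \ref{thm:intro2} we study a sequence of soliton constants of Koiso--Cao type. Each satisfies an equation $e^{2s}=f(s)$ with $f$ rational, and the number of zeros and poles of $f$ grows along the sequence. This forces the constants to span an infinite-dimensional $\IQ$-vector space. We then realize any finite set of them as the coordinates of one soliton vector field. The weighted K-stability needed here is reduced to the base of a fibration, by the computation that Miao and Wang \cite{MW23} used for cones and $\IP^1$-bundles.

\begin{rmk}
The results do not depend on Schanuel's conjecture. The examples in Theorem \ref{thm:intro2} belong to an explicit countable family, but for $k\ge3$ the proof does not say which members have rank $k$. We do not treat non-toric threefolds.
\end{rmk}

Section \ref{sec:prelim} collects the facts on solitons and weighted K-stability that we use. The necessary condition for quasi-regularity is proved in Section \ref{sec:criterion} and applied to toric threefolds in Section \ref{sec:threefolds}. Section \ref{sec:rank} contains the proof of Theorem \ref{thm:intro2}.

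\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
All varieties are defined over $\IC$. For an algebraic torus $\IT$ we write $M$ for the character lattice and $N$ for its dual. Torus actions are effective. The only result from transcendence theory that we need is the Hermite--Lindemann theorem \cite[Theorem 1.4]{Bak75}: {\it if $s\ne0$, then $s$ and $e^s$ are not both algebraic.}

\subsection{Soliton candidates}
Let $(X,\Delta)$ be a log Fano pair with a $\IT$-action. The canonical lift of the action to $-(K_X+\Delta)$ has a moment polytope $\BP\subseteq M_\IR$, which contains $0$ in its interior, and a Duistermaat--Heckman measure $\DHm$ on $\BP$. The function
\[
V(\xi)=\int_\BP e^{-\la\alpha,\xi\ra}\,\DHm(\dif\alpha)
\]
is strictly convex and proper on $N_\IR$. Its unique critical point $\xi_0$ is the {\it soliton candidate}. It is fixed by every lattice automorphism preserving $\DHm$.

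\begin{defi}
The {\it rank} of $\xi\in N_\IR$ is the dimension over $\IQ$ of the span of its coordinates in a basis of $N$. It equals the dimension of the compact torus generated by $\xi$, and also the rational rank of $\wt_\xi$.
\end{defi}

If a Fano manifold has a soliton whose vector field lies in $N_\IR$, then this field is $\xi_0$, up to a universal normalizing constant \cite{TZ02}. A toric Fano manifold always has such a soliton for its dense torus \cite{WZ04}. In that case $\DHm$ is the Lebesgue measure.

\subsection{Localization}
Let $X$ be a Fano manifold and $0\ne\eta\in N$. The localization formula \cite[Theorem 7.13]{BGV92}, applied at the zero set of $\eta$, gives a finite expansion
\begin{equation}\label{eq:expansion}
-\nabla V(s\eta)=\int_\BP\alpha\,e^{-s\la\alpha,\eta\ra}\,\DHm(\dif\alpha)=\sum_{j\in\IZ}e^{-js}R_j(s),\qquad R_j\in M\otimes\IQ[s^{-1}].
\end{equation}
The $R_j$ are unique, because distinct exponentials are linearly independent over the rational functions.

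We will compute them in two ways. First, write the integral in \eqref{eq:expansion} as $\int_\IR\varphi(t)e^{-st}\dif t$, where $\varphi$ agrees with a vector-valued polynomial $\varphi_j$ on each interval $(j,j+1)$. Then for $s>0$
\begin{equation}\label{eq:jump}
R_j(s)=\int_0^\infty(\varphi_j-\varphi_{j-1})(j+\tau)\,e^{-s\tau}\dif\tau .
\end{equation}
In particular, the coefficient of $s^{-1}$ in $R_j$ is the jump of $\varphi$ at $j$. Second, let $\BQ$ be a polytope such that the primitive edge vectors $e_{u,1},\dots,e_{u,n}$ at each vertex $u$ form a lattice basis. Brion's formula \cite{Bri88} states that
\begin{equation}\label{eq:brion}
\int_\BQ e^{-\la\alpha,\xi\ra}\dif\alpha=\sum_u e^{-\la u,\xi\ra}h_u(\xi),\qquad h_u(\xi)=\prod_i\la e_{u,i},\xi\ra^{-1}.
\end{equation}

\subsection{Weighted K-stability}
This subsection is used only in Section \ref{sec:rank}. All valuations are assumed to have finite log discrepancy $A$. We write $S(L;v)$ for the expected vanishing order of an ample class $L$ along $v$, as in \cite{BJ20}. Let $g(\alpha)=e^{-\la\alpha,\xi_0\ra}$ and let $v$ be a $\IT$-invariant valuation. Then $S^g(v)$ denotes the expected vanishing order of $-(K_X+\Delta)$ in which a section of degree $m$ and weight $\alpha$ is counted with multiplicity $g(\alpha/m)$. Put
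\[
\beta^g(v)=A_{X,\Delta}(v)-S^g(v).
\]
Since $\nabla V(\xi_0)=0$, this number does not change when $v$ is twisted by an element of $N_\IR$ \cite{Li22,HL23}.

\begin{thm}[\cite{HL23,BLXZ23}]\label{thm:YTD}
Suppose that $\beta^g(v)\ge0$ for every $\IT$-invariant valuation $v$, with equality only if $v=\wt_\xi$ for some $\xi\in N_\IR$. Then $(X,\Delta)$ admits a weak K\"ahler-Ricci soliton with vector field $\xi_0$.
\end{thm}

Here a weak soliton is a bounded psh metric $\phi$ on $-(K_X+\Delta)$, invariant under the compact torus, whose $g$-weighted Monge--Amp\`ere measure is a multiple of the canonical measure $e^{-\phi}$. On a Fano manifold with $\Delta=0$, weak solitons are smooth \cite{BWN14,HL23}.

\section{A necessary condition for quasi-regularity}\label{sec:criterion}

Let $X$ be a Fano manifold with a $\IT$-action, and fix $0\ne\eta\in N$. In the expansion \eqref{eq:expansion}, let $j_0$ be the smallest index with $R_{j_0}\ne0$. Let $d_-$ and $d_+$ be the smallest and the largest $d$ such that $s^{-d}$ occurs in some $R_j$.

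\begin{thm}\label{thm:criterion}
Assume that both $s^{-d_-}$ and $s^{-d_+}$ occur in $R_{j_0}$. If $\xi_0=s_0\eta$ for a real number $s_0\ne0$, then at least one of the following holds.
\begin{itemize}
\item[(A)] $R_{j_0}(\sigma)=0$ for some $\sigma\in\IC\setminus\{0\}$.
\item[(B)] $\sum_je^{-js_0}R_j(s)=0$ identically in $s$.
\end{itemize}
\end{thm}

\begin{proof}
The components of
\[
\Psi(s,z)=s^{d_+}\sum_jz^{j-j_0}R_j(s)
\]
lie in $\IQ[s,z]$ and have degree at most $d_+-d_-$ in $s$. They all vanish at $(s_0,e^{-s_0})$, since $\nabla V(\xi_0)=0$. An isolated common zero of polynomials over $\IQ$ has algebraic coordinates. By the Hermite--Lindemann theorem, $(s_0,e^{-s_0})$ therefore lies on an irreducible curve $C\subseteq\IC^2$ on which $\Psi$ vanishes.

If $z$ is constant on $C$, then $C=\{z=e^{-s_0}\}$ and (B) holds. Otherwise the closure of $C$ in $\IP^1_s\times\IC_z$ maps properly onto $\IC_z$, so it contains a point $(\sigma,0)$. Then $\sigma$ is a zero of $\Psi(s,0)=s^{d_+}R_{j_0}(s)$, regarded as a binary form of degree $d_+-d_-$. By assumption both extreme coefficients of this form are non-zero. Hence $\sigma\ne0,\infty$, and (A) holds.
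\end{proof}

\begin{ex}
Let $X$ be toric of dimension $n$, and suppose that $\xi_0$ is orthogonal to no edge of $\BP$. Let $v$ be the vertex at which $\xi_0$ is minimal. We claim that the soliton is irregular unless the weights $\la e_{v,i},\xi_0\ra$ are all equal.

Indeed, let $\xi_0=s_0\eta$ with $s_0>0$. By \eqref{eq:brion}, a vertex $u$ contributes
\[
h_u(\eta)\Big(s^{-n}u+s^{-n-1}\sum_i\frac{e_{u,i}}{\la e_{u,i},\eta\ra}\Big)
\]
to $R_{\la u,\eta\ra}$. As $v=-\sum_ie_{v,i}$, Theorem \ref{thm:criterion} applies, and (A) says that $\sigma\la e_{v,i},\eta\ra=1$ for all $i$. Alternative (B) is impossible, because the coefficient of $s^{-n-1}$ in it pairs with $\eta$ to give $ns_0^nV(\xi_0)>0$.
\end{ex}

\section{Irregular solitons on toric Fano threefolds}\label{sec:threefolds}

There are eighteen smooth toric Fano threefolds \cite{Bat81,WW82}. For their Mori--Mukai numbers and descriptions, see \cite{ACC+}.

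\begin{thm}\label{thm:threefolds}
The solitons on the threefolds {\rm No.~3.26, 3.29, 3.30, 4.9} and {\rm 4.11} have rank two. On the other thirteen toric Fano threefolds, and on Fano manifolds of dimension at most two, solitons have rank at most one.
\end{thm}

\subsection{The five polygons}
The five threefolds are the following.
\begin{itemize}
\item No.~3.26: the blowup of $\IP^3$ along a point and a disjoint line.
\item No.~3.29: the blowup of $V_7=\mathrm{Bl}_p\IP^3$ along a line in the exceptional plane.
\item No.~3.30: the blowup of $V_7$ along the strict transform of a line through $p$.
\item No.~4.9: the blowup of $\IP^3$ along two disjoint lines, and then along an exceptional fiber.
\item No.~4.11: the blowup of $\IP^1\times\mathbb{F}_1$ along the $(-1)$-curve in one copy of $\mathbb{F}_1$.
\end{itemize}
Each has a moment polytope of the form
\[
\BP=\{(x,z_1,z_2)\mid z_1,z_2\ge-1,\ (x,z_1+z_2)\in\BQ\},
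\]
where the polygon $\BQ\subseteq\IR^2_{x,y}$ is cut out by $|x|\le1$ and the inequalities below.
\begin{center}
\small
\begin{tabular}{l|l|l}
No. & inequalities & vertices\\ \hline
3.26 & $-2\le y\le1,\ x+y\le1$ & $(-1,-2),(1,-2),(1,0),(0,1),(-1,1)$\\
3.29 & $y\ge-2,\ x+y\le1,\ 2x+y\le1$ & $(-1,-2),(1,-2),(1,-1),(0,1),(-1,2)$\\
3.30 & $y\ge-1,\ x+y\le1$ & $(-1,-1),(1,-1),(1,0),(-1,2)$\\
4.9 & $|y|\le1,\ x+y\le1$ & $(-1,-1),(1,-1),(1,0),(0,1),(-1,1)$\\
4.11 & $|y|\le1,\ x-y\le1$ & $(-1,-1),(0,-1),(1,0),(1,1),(-1,1)$
\end{tabular}
\end{center}
At each vertex of $\BQ$ the primitive edge vectors form a basis of $\IZ^2$. Every edge not contained in $\{y=-2\}$ has lattice distance one from the origin.

Since $\BP$ is symmetric in $z_1$ and $z_2$, the soliton candidate has the form $(a_0,b_0,b_0)$. From now on we work with the corresponding two-dimensional subtorus. Thus $\xi_0=(a_0,b_0)$ is the critical point of
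\[
V(a,b)=\int_\BQ(2+y)\,e^{-ax-by}\,\dif x\,\dif y .
\]

\begin{lem}\label{lem:signs}
In all five cases $a_0<0$. Moreover $b_0<0$ for {\rm No.~3.26} and {\rm 3.29}, and $b_0>0$ for {\rm No.~3.30} and {\rm 4.11}.
\end{lem}

\begin{proof}
Let $\xi^*$ minimize $V$ on the line $a=0$. Every horizontal slice of $\BQ$ is an interval $[-1,x_1]$ with $x_1\le1$, and $x_1<1$ for an open set of slices. Hence $\partial_aV(\xi^*)>0$, while $\partial_bV(\xi^*)=0$. Convexity gives
\[
V(\xi^*)>V(\xi_0)\ge V(\xi^*)+a_0\,\partial_aV(\xi^*),
\]
so $a_0<0$.

Now let $(a^*,0)$ minimize $V$ on the line $b=0$, and put $\nu=(2+y)e^{-a^*x}\dif x\,\dif y$ on $\BQ$. Then $\int x\,\dif\nu=0$. By the same argument, $b_0$ has the sign of $\int y\,\dif\nu$ if this is non-zero. Let $\bar y(x)$ be the mean of $y$ on a vertical slice, with respect to the density $2+y$.

For No.~3.26 and 3.29 the slice is $[-2,y_1]$ with $y_1\le1-x$. So $\bar y=\frac23(y_1-1)\le-\frac23x$, with strict inequality on an open set, and $\int y\,\dif\nu<0$. In the other two cases we use that $\bar y$ exceeds the midpoint of the slice. This gives $\bar y>-x/2$ for No.~3.30 and $\bar y>0$ for No.~4.11, so $\int y\,\dif\nu>0$.
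\end{proof}

\subsection{Directions orthogonal to an edge}

\begin{lem}\label{lem:edge}
The vector $\xi_0$ is orthogonal to no edge of $\BQ$.
\end{lem}

\begin{proof}
Suppose otherwise. By Lemma \ref{lem:signs}, $\xi_0$ is a non-zero multiple of the primitive inner normal $\eta$ of one of the edges $\varepsilon$ in the following table. The last column gives the primitive inner normals of the two adjacent edges.
\begin{center}
\begin{tabular}{l|l|l|l}
No. & $\varepsilon$ & $\eta$ & $\eta_1,\ \eta_2$\\ \hline
3.26, 4.9 & $x+y=1$ & $(-1,-1)$ & $(-1,0),\ (0,-1)$\\
3.29 & $x+y=1$ & $(-1,-1)$ & $(1,0),\ (-2,-1)$\\
3.29 & $2x+y=1$ & $(-2,-1)$ & $(-1,-1),\ (-1,0)$\\
4.9 & $x=1$ & $(-1,0)$ & $(0,1),\ (-1,-1)$\\
4.11 & $x-y=1$ & $(-1,1)$ & $(0,1),\ (-1,0)$
\end{tabular}
\end{center}
In each case $\eta_1,\eta_2$ is a lattice basis and $\eta=\eta_1+\eta_2$. We use the coordinates $t_i=\la\alpha,\eta_i\ra$ and put $t=t_1+t_2$. Near $\varepsilon$ the polygon is given by $t_1,t_2,t\ge-1$. Write $y=c_1t_1+c_2t_2$ and $c=(c_1+c_2)/2$. Since $\varepsilon$ is not horizontal, $c_1\ne c_2$.

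We compute with \eqref{eq:jump}. The polynomials $\varphi_j$ have degree at most three, so only $s^{-1},\dots,s^{-4}$ occur in the $R_j$, and $j_0=-1$. For small $\tau>0$, the slice $t=\tau-1$ has length $1+\tau$ and midpoint $t_1=t_2=t/2$. Integrating $(t_1-t_2)(2+y)$ and $t(2+y)$ over it, we find the two components of $\varphi_{-1}(\tau-1)$:
\begin{equation}\label{eq:edge}
\frac{c_1-c_2}{6}\,(1+\tau)^3\qquad\text{and}\qquad(\tau^2-1)\big(2+c(\tau-1)\big).
\end{equation}
The Laplace transform of the first is a non-zero multiple of $s^{-4}(s^3+3s^2+6s+6)$. So both $s^{-1}$ and $s^{-4}$ occur in $R_{-1}$, and Theorem \ref{thm:criterion} applies.

The cubic $s^3+3s^2+6s+6$ is irreducible over $\IQ$, by Eisenstein's criterion at $3$. If (A) held, the second component of $s^4R_{-1}$ would be a constant multiple of it. The second polynomial in \eqref{eq:edge} would then be a constant multiple of $(1+\tau)^3$. This is false, as it has a simple zero at $\tau=1$.

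To exclude (B), we look at the coefficient of $s^{-1}$. The function $\varphi$ jumps only at the edges orthogonal to $\eta$. The jump at such an edge is, up to sign, the integral of $(2+y)\alpha$ over it. For $\varepsilon$ this vector is non-zero, since it pairs negatively with $\eta$. A second such edge exists only in the fourth row of the table. There the integrals over $x=1$ and $x=-1$ are $(\frac32,-\frac23)$ and $(-4,\frac23)$, which are linearly independent. So the coefficient of $s^{-1}$ in (B) is never zero, and we have a contradiction.
\end{proof}

\subsection{The remaining directions}
The next lemma will exclude alternative (A) at a vertex.

\begin{lem}\label{lem:vertex}
Let $\ell_1,\ell_2$ be integers, not both zero, with $\ell:=\ell_1+\ell_2\le1$. Let $p,q$ be non-zero complex numbers with $q/p\in\IQ$, and assume that $p\ne q$ if $\ell_1=\ell_2$. Put $m=2-\ell+\ell_1p+\ell_2q$. Then the equations
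\begin{equation}\label{eq:critical}
(1-p)\,m=\ell_1p^2,\qquad(1-q)\,m=\ell_2q^2
\end{equation}
do not both hold.
\end{lem}

\begin{proof}
Suppose that they hold. Then $m\ne0$. With $\rho=q/p$ we get $\ell_2\rho^2(1-p)=\ell_1(1-\rho p)$, that is,
\[
(\ell_2\rho^2-\ell_1\rho)\,p=\ell_2\rho^2-\ell_1 .
\]
If the coefficient of $p$ vanished, we would have $\ell_1\rho=\ell_2\rho^2=\ell_1$. This forces $\ell_1=\ell_2=0$, or $\rho=1$ and $\ell_1=\ell_2$, and both are excluded. Hence $p$, $q$ and $m$ are rational.

If $\ell_1,\ell_2\ge0$, we may assume that $(\ell_1,\ell_2)=(0,1)$. Then $m=1+q$, and the second equation reads $2q^2=1$. This is impossible.

So some $\ell_i\le-1$. Completing the squares in \eqref{eq:critical} gives
\[
(2\ell_1p+m)^2=m^2+4\ell_1m,\qquad(2\ell_2q+m)^2=m^2+4\ell_2m .
\]
The right-hand sides are non-negative, so $m<0$ or $m\ge4$. The two numbers being squared add up to $2(2m-2+\ell)$. By the Cauchy--Schwarz inequality, $(2m-2+\ell)^2\le m^2+2\ell m$. This can be rewritten as
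\[
(m+\ell-2)^2+2m(m-2)\le0,
\]
which fails for $m<0$ and for $m\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefolds}]
Let $X$ be one of the five threefolds. By Lemma \ref{lem:signs}, $\xi_0\ne0$. Suppose that $\xi_0=s_0\eta$ with $\eta\in\IZ^2$ and $s_0>0$. By Lemma \ref{lem:edge}, $\eta$ is orthogonal to no edge, so it attains its minimum on $\BQ$ at a single vertex $v$. This vertex is not on the line $y=-2$, because $b_0<0$ for No.~3.26 and 3.29.

Let $E(\xi)=\int_\BQ e^{-\la\alpha,\xi\ra}\dif\alpha$. Then $V=2E-\partial_bE$, and \eqref{eq:brion} gives
\[
V=\sum_uV_u,\qquad V_u=e^{-\la u,\xi\ra}\big((2+y(u))\,h_u-\partial_bh_u\big).
\]
Each $h_u$ is homogeneous of degree $-2$. So only $s^{-2},s^{-3},s^{-4}$ occur in the $R_j$, and the contribution of the lowest level $j=\la v,\eta\ra$ to \eqref{eq:expansion} is $-\nabla V_v(s\eta)$.

Let $e_1,e_2$ be the primitive edge vectors at $v$. Put $w_i=\la e_i,\xi\ra$, $\ell_i=y(e_i)$ and $\ell=\ell_1+\ell_2$. The $\ell_i$ are not both zero. We have $v=-e_1-e_2$, so $\ell=-y(v)\le1$ and
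\begin{equation}\label{eq:Vv}
V_v=e^{w_1+w_2}\,pq\,(2-\ell+\ell_1p+\ell_2q),\qquad p=\frac1{w_1},\quad q=\frac1{w_2}.
\end{equation}
Hence the coefficient of $s^{-2}$ in $R_{\la v,\eta\ra}$ is $(2-\ell)h_v(\eta)\,v\ne0$, and $j_0=\la v,\eta\ra$. The coefficient of $s^{-4}$ is minus the gradient of $\ell_1p^2q+\ell_2pq^2$ at $\eta$. If it vanished, we would have $2\ell_1p+\ell_2q=\ell_1p+2\ell_2q=0$, hence $\ell_1=\ell_2=0$. So Theorem \ref{thm:criterion} applies.

{\bf Alternative (A).} Here $\sigma\eta$ is a critical point of $V_v$. Differentiating \eqref{eq:Vv} in $w_1$ and $w_2$ gives the equations \eqref{eq:critical} at $\sigma\eta$, where $q/p$ is rational. If $\ell_1=\ell_2$, then $e_1-e_2$ is horizontal, so $p\ne q$ because $a_0\ne0$. This contradicts Lemma \ref{lem:vertex}.

{\bf Alternative (B).} Consider the rational function
\[
\widetilde E(\xi)=\sum_ue^{-\la u,\xi_0\ra}h_u(\xi).
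\]
The coefficient of $s^{-4}$ in (B) is $\nabla\partial_b\widetilde E(\eta)$. As $\partial_b\widetilde E$ is homogeneous of degree $-3$, its gradient vanishes at $\xi_0$, and so does its value by Euler's identity. Therefore
\begin{equation}\label{eq:frozen}
\partial_b^2\big(b\widetilde E\big)(\xi_0)=0 .
\end{equation}

We now compute this derivative in another way. A non-horizontal edge $\varepsilon$ lies on a line $x+\lambda_\varepsilon y=\mathrm{const}$. Let $u_\varepsilon$ and $u'_\varepsilon$ be its lower and upper endpoints. Integrating first in $x$ gives
\[
E(a,b)=\frac1a\sum_\varepsilon\pm\,\frac{e^{-\la u_\varepsilon,\xi\ra}-e^{-\la u'_\varepsilon,\xi\ra}}{b-\lambda_\varepsilon a},
\]
with the sign $+$ for the edge $x=-1$ and $-$ for all the others. The coefficient of $e^{-\la u,\xi\ra}$ in this formula must be $h_u$, by the linear independence of exponentials. Thus
\[
\widetilde E(a,b)=\frac1a\sum_\varepsilon\pm\,\frac{(b_0-\lambda_\varepsilon a_0)\,I_\varepsilon}{b-\lambda_\varepsilon a},\qquad I_\varepsilon=\int_\varepsilon e^{-\la\alpha,\xi_0\ra}\dif y>0,
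\]
and
\[
\partial_b^2\big(b\widetilde E\big)(\xi_0)=-2\sum_{\lambda_\varepsilon\ne0}\frac{\lambda_\varepsilon I_\varepsilon}{(b_0-\lambda_\varepsilon a_0)^2}.
\]
Each of the five polygons has an edge with $\lambda_\varepsilon\ne0$, and in each polygon the non-zero $\lambda_\varepsilon$ have the same sign. This contradicts \eqref{eq:frozen}. We conclude that $\xi_0$ has rank two.

The remaining assertions follow from symmetry. A Fano manifold of dimension at most two with an irregular soliton would be a toric del Pezzo surface $S$. The polygon of each such surface has a non-trivial lattice symmetry, whose fixed subspace is rational and has dimension at most one. So $\xi_0$ has rank at most one.

Each of the other thirteen threefolds also has lattice symmetries with a fixed subspace of dimension at most one. For the five products $\IP^1\times S$, take the symmetries of the two factors. For $\IP^3$ and its blowups No.~2.33, 3.25, 4.12 and 5.2, take two disjoint transpositions of the homogeneous coordinates. For the $\IP^1$-bundles No.~2.35 and 2.36 over $\IP^2$ and No.~3.31 over $\IP^1\times\IP^1$, take the coordinate permutations of the base.
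\end{proof}

\section{Solitons of arbitrary rank}\label{sec:rank}

\subsection{Linear independence of soliton constants}
For integers $n\ge2$ and $c\ge1$ put $P(t)=t(c+t)^{n-1}$. The function $s\mapsto\int_{-1}^1P(t)e^{-st}\dif t$ is strictly decreasing, positive at $0$ and negative for large $s$. We denote its unique real zero by $s(n,c)>0$. For example, $s(n,n)$ is the constant of the Koiso--Cao soliton on the blowup of $\IP^n$ at a point.

\begin{lem}\label{lem:constants}
The number $s=s(n,c)$ is transcendental. It satisfies $e^{2s}=f(s)$, where $f$ is a rational function over $\IQ$ with at least $n$ distinct zeros and poles in $\IC$.
\end{lem}

\begin{proof}
Put $G_\pm(s)=\sum_{j=0}^nP^{(j)}(\pm1)\,s^{n-j}$. Integration by parts gives
\begin{equation}\label{eq:pade}
e^{s}G_-(s)-e^{-s}G_+(s)=s^{n+1}\int_{-1}^1P(t)e^{-st}\dif t .
\end{equation}
The coefficients of $G_+$ are positive. So at $s=s(n,c)$ neither $G_+$ nor $G_-$ vanishes, and $e^{2s}=f(s)$ with $f=G_+/G_-$. By the Hermite--Lindemann theorem, $s(n,c)$ is transcendental.

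We count the zeros and poles with the logarithmic derivative, as in the proof of the Mason--Stothers theorem. Since $G_-(0)=n!$, formula \eqref{eq:pade} shows that $f(s)e^{-2s}=1+O(s^{n+1})$ near $0$. Hence $f'/f-2$ vanishes to order at least $n$ at $0$. This rational function has the value $-2$ at infinity. Its poles are simple, and they are the zeros and poles of $f$ in $\IC$. So there are at least $n$ of them.
\end{proof}

\begin{lem}\label{lem:span}
Let $W\subseteq\IR$ be a finite-dimensional $\IQ$-vector space. Then there is $n_0$ such that $s(n,c)\notin W$ whenever $n>n_0$.
\end{lem}

\begin{proof}
Let $\sigma_1,\dots,\sigma_d$ be a basis of $W$. Choose a normal projective variety $Z$ over $\overline{\IQ}$ whose function field is
\[
K=\overline{\IQ}(\sigma_1,\dots,\sigma_d,e^{\sigma_1},\dots,e^{\sigma_d})\subseteq\IC .
\]
Let $\Sigma$ be the finite set of prime divisors on $Z$ along which some $e^{\sigma_i}\in K$ has a zero or a pole.

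Suppose that $s=s(n,c)$ lies in $W$, and take $f$ as in Lemma \ref{lem:constants}. Then $s\in K$, and a positive power of $f(s)=e^{2s}$ is a Laurent monomial in the $e^{\sigma_i}$. So the divisor of $f(s)\in K$ is supported on $\Sigma$.

Being transcendental, $s$ is a non-constant function on $Z$. For each zero or pole $\gamma\in\overline{\IQ}$ of $f$, we can therefore choose a prime divisor $D_\gamma$ along which $s-\gamma$ vanishes. These divisors are distinct, and $f(s)$ has a zero or a pole along each of them. Hence $n\le\#\Sigma$.
\end{proof}

\subsection{The construction}
Fix integers $r_1,\dots,r_k\ge2$. Let $Y_i$ be the blowup of $\IP^{2r_i}$ at a point, which is a $\IP^1$-bundle over $\IP^{2r_i-1}$. Consider
\[
\pi\colon Y=\prod_iY_i\longrightarrow B=\prod_i\IP^{2r_i-1},
\]
with the action of $\IT=\IG_m^k$ along the fibers. Choose a smooth divisor $D\in|-K_B|=|\CO(2r_1,\dots,2r_k)|$ and put $\Delta=\frac12\pi^*D$. Let $\widetilde B\to B$ be the double cover branched along $D$, and define
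\[
X(r_1,\dots,r_k)=Y\times_B\widetilde B .
\]
This is a smooth variety with a $\IT$-action, and its canonical class is the pull-back of $K_Y+\Delta$. As $r_i>1$, the pair $(Y,\Delta)$ is log Fano, so $X(r_1,\dots,r_k)$ is Fano.

The moment polytope of $(Y,\Delta)$ is $[-1,1]^k$. For $\alpha$ in this cube put
\[
L_\alpha=\CO(r_1+\alpha_1,\dots,r_k+\alpha_k).
\]
The sections of $-m(K_Y+\Delta)$ of weight $m\alpha$ form the space $H^0(B,mL_\alpha)$. So $\DHm$ is a multiple of $\prod_i(r_i+\alpha_i)^{2r_i-1}\dif\alpha$, and
\begin{equation}\label{eq:candidate}
\xi_0=\big(s(2r_1,r_1),\dots,s(2r_k,r_k)\big).
\end{equation}
Let $\nu$ be the probability measure proportional to $g\cdot\DHm$. Its barycenter is $0$, so
\begin{equation}\label{eq:average}
\int L_\alpha\,\nu(\dif\alpha)=-\tfrac12K_B .
\end{equation}

\begin{lem}\label{lem:base}
For every non-trivial valuation $\mu$ on $B$ we have
\[
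\int S(L_\alpha;\mu)\,\nu(\dif\alpha)<A_B(\mu)-\tfrac12\mu(D).
\]
\end{lem}

\begin{proof}
We first degenerate $\mu$ to a toric valuation, following \cite[Section 7]{BJ20}. Let $\fa_j=\{\mu\ge j\}$ be the valuation ideals. Take flat limits successively under the members of a basis of one-parameter subgroups of the dense torus of $B$. This yields a graded sequence $\fb_\bullet$ of torus-invariant ideals. By semicontinuity,
\[
h^0(L\otimes\fb_j)\ge h^0(L\otimes\fa_j),\qquad\lct(\fb_j)\le\lct(\fa_j)\le A_B(\mu)/j
\]
for every line bundle $L$. The threshold $\lct(\fb_\bullet)$ is computed by a toric valuation $w$ \cite[Proposition 8.1]{JM12}. If we normalize $w$ by $w(\fb_\bullet)=1$, then $A_B(w)\le A_B(\mu)$ and $w(\fb_j)\ge j$. It follows that $S(L;\mu)\le S(L;w)$ for every ample $L$.

The number $S(L;w)$ is the mean of $w$ on the polytope of $L$ minus its minimum there. This polytope is a product of dilated simplices, so $S(L;w)$ is linear in $L$, and $S(-K_B;w)=A_B(w)$. By \eqref{eq:average},
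\[
\int S(L_\alpha;\mu)\,\nu(\dif\alpha)\le\tfrac12A_B(w)\le\tfrac12A_B(\mu).
\]

Since $D$ is smooth and irreducible, $\mu(D)<A_B(\mu)$ unless $\mu$ is a multiple of $\ord_D$. So it remains to treat $\mu=\ord_D$, for which the right-hand side of the lemma is $\frac12$. The class $L_\alpha-tD$ is not big for $t\ge(r_1+\alpha_1)/2r_1$. Hence $S(L_\alpha;\ord_D)<(r_1+\alpha_1)/2r_1$, and this bound has $\nu$-mean $\frac12$.
\end{proof}

\begin{thm}\label{thm:rank}
The Fano manifold $X=X(r_1,\dots,r_k)$ is not a product, and it admits a K\"ahler-Ricci soliton with vector field \eqref{eq:candidate}. If each $r_i$ is sufficiently large in terms of $r_1,\dots,r_{i-1}$, then this soliton has rank $k$.
\end{thm}

\begin{proof}
We first prove existence. Up to a twist, every $\IT$-invariant valuation $v$ on $Y$ is the pull-back of a valuation $\mu$ on $B$, taken in a local trivialization $U\times(\IP^1)^k$ of $\pi$. It has the form $\wt_\xi$ exactly when $\mu$ is trivial. The pull-back has log discrepancy $A_B(\mu)-\frac12\mu(D)$, and it filters each weight space $H^0(B,mL_\alpha)$ by $\mu$. As in \cite[Sections 4.1 and 8]{MW23}, we obtain
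\[
\beta^g(v)=A_B(\mu)-\tfrac12\mu(D)-\int S(L_\alpha;\mu)\,\nu(\dif\alpha).
\]
By Lemma \ref{lem:base} and Theorem \ref{thm:YTD}, the pair $(Y,\Delta)$ has a weak soliton with vector field $\xi_0$. Its pull-back is a bounded psh metric on $-K_X$ which solves the soliton equation away from the ramification divisor. Neither side of the equation charges that divisor. So the pull-back is a weak soliton on $X$, and hence a smooth one.

Next we show that $X$ is not a product. The ramification divisor of $\widetilde B$ is ample and $\dim\widetilde B\ge3$, so $H^2(\widetilde B,\IQ)$ injects into $H^2(D,\IQ)$. The covering involution therefore acts trivially on $H^2(\widetilde B,\IQ)$. It follows that $X$ and $Y$ have the same N\'eron--Severi space and the same nef cone. This cone is spanned by the pull-backs $H_i$ and $H_i'$ of the hyperplane classes of $\IP^{2r_i-1}$ and $\IP^{2r_i}$.

Suppose that $X=X_1\times X_2$ with factors of positive dimension. Then each of these $2k$ extremal classes comes from one of the factors. Since $H_i\cdot(H_i')^{2r_i}=0$ and $(H_i')^{2r_i}\ne0$, the classes $H_i$ and $H_i'$ come from the same factor. So $X\to Y$ is a product of finite maps $X_1\to\prod_{i\in I}Y_i$ and $X_2\to\prod_{i\notin I}Y_i$, for a proper non-empty subset $I$. One of these maps has degree one. The branch divisor $\pi^*D$ is then pulled back from a proper subproduct, which is impossible because $D$ is ample on $B$.

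Finally, by Lemma \ref{lem:span}, for large $r_i$ the number $s(2r_i,r_i)$ is not in the $\IQ$-span of the preceding coordinates of \eqref{eq:candidate}. For such a choice the coordinates are linearly independent over $\IQ$, so $\xi_0$ has rank $k$.
\end{proof}

\begin{rmk}
For $k=2$ it suffices to take $r_2>2r_1$. Indeed, let $s_1,s_2$ be the two coordinates of $\xi_0$, and let $f_1,f_2$ be the corresponding functions in Lemma \ref{lem:constants}. Suppose that $qs_2=ps_1$ for positive integers $p,q$. As $s_1$ is transcendental, $f_2(ps/q)^q=f_1(s)^p$ identically in $s$. But $f_2$ has at least $2r_2$ distinct zeros and poles in $\IC$, and $f_1$ has at most $4r_1$.
\end{rmk}

\end{document}
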